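\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\noi}{\vspace{10pt}\noindent}
\newcommand{\head}[1]{\vspace{14pt}\noindent\underline{#1}\par\nopagebreak}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cD}{{\cal D}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{\Large\bf What Massive Spectral Sum Rules Imply\\ for the Dirac Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Massive spectral sum rules are known to be consistent with random matrix theory. We prove a converse. For $N_f$ flavors and topological charge $\nu$, the sum rules alone force the lowest Dirac eigenvalues to have the random matrix distribution, up to an error of order $[(N_f+\nu)/N_f^3]^{1/6}$. This order is optimal for all three patterns of chiral symmetry breaking, as we show by constructing exact solutions of the sum rules from zeros of Bessel functions.
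\end{abstract}

\noi
Leutwyler and Smilga asked how far the mass dependence of the finite-volume partition function constrains the eigenvalues of the Dirac operator, and answered with a family of sum rules \cite{LS,SmV}. Damgaard extended these to quark masses that scale with the inverse volume, for all three patterns of chiral symmetry breaking. He also checked in several cases that the spectral densities of random matrix theory satisfy them \cite{D}. The massive densities of the orthogonal and symplectic ensembles have since been found \cite{NN}, and Virasoro constraints generate sum rules to any order \cite{Vir}. The matrix models are known to have the same partition functions as the effective Lagrangians \cite{SV}, so they satisfy all the sum rules.

\noi
The opposite direction is less well understood. It has long been stated that the sum rules do not suffice to determine the spectrum \cite{Vrev}. Derivations of the microscopic spectrum from effective Lagrangians therefore enlarge the theory by valence and ghost quarks, or by replicas \cite{PQ}. We know of no result that says how much of the eigenvalue distribution follows from the $N_f$ physical quarks alone.

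\noi
This paper answers that question for the lowest eigenvalues, with matching upper and lower bounds. It also extends to any $N_f$ and unequal masses the one-flavor sum over Bessel zeros in eq.~(2) of ref.~\cite{D}. Two earlier ideas are close to ours. High-degree polynomials have long been used to resolve the edge of a Wigner spectrum \cite{Edge}. Tao observed that an ensemble on roots of unity reproduces many moments of characteristic polynomials of the circular unitary ensemble \cite{ACUE}, and our exact solutions are analogues of his.

\head{Any gauge group, $N_f$ fermions with Dyson index $\beta$:}

\noi
Let $N$ be the volume, $\Sigma$ the condensate, $\mu_f=m_fN\Sigma$, and let $\zeta_1\le\zeta_2\le\ldots$ be the positive eigenvalues multiplied by $N\Sigma$. Fix $\nu\ge0$. For adjoint fermions, degenerate pairs are counted once and $\nu$ stands for the $\bar\nu$ of ref.~\cite{D}. An \emph{ensemble} is any sequence, labelled by $N$, of probability distributions for the $\zeta_i$. Its average $\av{\cdot}$ includes the massless determinant. Set
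\begin{equation}
\cZ_N(\mu)=\Big\langle\prod_{f=1}^{N_f}\prod_i\big(1+\mu_f^2/\zeta_i^2\big)\Big\rangle .
\end{equation}
Reweighting by the product inside the brackets defines the massive average $\av{\cdot}_\mu$. Let $\cZ(\mu)$ be the effective partition function divided by $\prod_f\mu_f^\nu$ and normalized to $\cZ(0)=1$. The massive sum rules are
\begin{equation}\label{sr}
\lim_{N\to\infty}\Big\langle\sum_i\frac1{\zeta_i^2+\mu_f^2}\Big\rangle_\mu=\frac{\partial\ln\cZ}{\partial\mu_f^2}.
\end{equation}
We use them in integrated form: an ensemble \emph{obeys the sum rules} if $\cZ_N\to\cZ$ for all real $\mu_1,\ldots,\mu_{N_f}$. This is equivalent to locally uniform convergence in (\ref{sr}). Nothing else is assumed about the ensemble.

\noi
The massless rule reads $\av{\sum\zeta_i^{-2}}\to1/4A$. This number $A$, and our error parameter $\eps$, are
\begin{equation}
A=\nu+1+\frac{2(N_f-1)}\beta,\qquad \eps=\left(\frac{A}{N_f^3}\right)^{1/6}.
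\end{equation}
The matrix model of size $n$ has, in the variables $x_i=\zeta_i^2$, the quenched density
\begin{equation}\label{rmt}
{\rm const}\cdot|\Delta(x)|^\beta\prod_{i=1}^n x_i^{\beta(\nu+1)/2-1}e^{-\beta x_i/8n},
\end{equation}
where $\Delta$ is the Vandermonde determinant. The massless determinant raises the power of $x_i$ to $\beta A/2$. We mark the resulting averages by ${\rm R}$, and use two known facts, valid for every $\beta>0$.

\noi
(i) The partition function of this model is ${}_1F_1^{(\beta/2)}(-n;A;-\mu^2/4n)$ \cite{KF}. As $n\to\infty$ it tends to
\begin{equation}\label{jack}
\cZ(\mu)=\sum_\kappa\frac{C^{(\beta/2)}_\kappa(\mu^2/4)}{|\kappa|!\,(A)_\kappa},\qquad
(A)_\kappa=\prod_{(i,j)\in\kappa}\Big(A-\frac2\beta(i-1)+j-1\Big).
\end{equation}
Here $\kappa$ runs over partitions with at most $N_f$ rows. The Jack polynomials $C_\kappa$ have non-negative coefficients, and $\sum_{|\kappa|=k}C_\kappa(z)=(\sum_f z_f)^k$. For $\beta=1,2,4$ this limit is the effective partition function \cite{SV}. For other $\beta$ it defines $\cZ$.

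\noi
(ii) As $n\to\infty$, any finite number of the lowest $\zeta_i$ converge jointly in law. If then $A\to\infty$, the variables $(2/A)^{1/3}(A-\zeta_i)$ converge jointly to the soft-edge (Airy$_\beta$) points, the first of which has the Tracy--Widom law \cite{RR}.

\noi
So the lowest eigenvalues lie within $O(A^{1/3})$ of $A$. Let $\cN(t)$ be the number of $\zeta_i\le t$.

\noi
{\bf Theorem 1.} {\it Fix $\beta>0$, an integer $\ell\ge1$ and $T\ge1$. There is a constant $C=C(\beta,\ell,T)$ such that, for all $N_f$ and $\nu$ and every ensemble obeying the sum rules,
\begin{equation}\label{main}
\limsup_{N,n\to\infty}\Big|\Prob_\mu\{\cN(t_j)=k_j,\ j\le\ell\}-\Prob^{\rm R}_\mu\{\cN(t_j)=k_j,\ j\le \ell\}\Big|\le C\eps
\end{equation}
for all $0<t_j\le A+TA^{1/3}$, all integers $k_j$, and all masses $|\mu_f|\le T$.}

\noi
Since $\zeta_j>t$ means $\cN(t)<j$, the same bound, with another constant, holds for the joint distribution function of $\zeta_1,\ldots,\zeta_\ell$. Below, $j_{\alpha,l}$ is the $l$th positive zero of $J_\alpha$.

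\noi
{\bf Theorem 2.} {\it Let $\beta=2$, $4$ or $1$. For all $N_f$ and $\nu$ there is an ensemble whose partition function equals that of the matrix model for all masses and every $n\ge2$ (odd, if $\beta=1$), and in which $\zeta_2$ is confined, as $n\to\infty$, to the set $\{j_{\nu,l}\}$, $\{\frac12j_{2\nu+1,l}\}$ or $\{j_{\nu+1,l}\}$, respectively. There are absolute constants $c,T_0,A_0>0$ such that, if $A\ge A_0$, this ensemble satisfies
\begin{equation}\label{lower}
\limsup_{n\to\infty}\big|\Prob\{\zeta_2\le t\}-\Prob^{\rm R}\{\zeta_2\le t\}\big|\ge c\min(1,\eps)
\end{equation}
at $\mu=0$, for some $t\le A+T_0A^{1/3}$.}

\noi
{\bf Corollary.} {\it Let $\beta=1$, $2$ or $4$, and let $N_f+\nu\to\infty$ after the infinite-volume limit. The sum rules imply Airy$_\beta$ statistics for the lowest eigenvalues if and only if $N_f^3/(\nu+1)\to\infty$. The ``if'' part holds for every $\beta>0$.}

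\noi
In proving Theorem 1 we may take $\eps$ small. Then $N_f=A^{1/3}\eps^{-2}$ is large, and so is $A$, because $N_f\le(1+\beta/2)A$. Constants $c,C>0$ depend only on $\beta,\ell,T$, and $a\asymp b$ means $c\le a/b\le C$. Bounds on averages hold for $n$ and $N$ large enough, depending on the remaining data. We work with
\[
y_i=A^2/\zeta_i^2,\qquad p_k=\sum_iy_i^k,\qquad u=A^{2/3}(1-y),
\]
so that the edge is at $y=1$, and $u$ measures the distance from it.

\head{Three estimates in the matrix model:}

\noi
Integrate by parts along the vector field $\sum_ix_iy_i^k\,\partial/\partial x_i$. This gives the usual loop equations
\begin{equation}\label{loop}
\av{\Phi_kF}_{\rm R}=\frac2\beta\av{\cD_kF}_{\rm R},\qquad
\Phi_k=A_kp_k-\sum_{l=1}^{k-1}p_lp_{k-l}-\frac{A^2}{4n}p_{k-1},
\end{equation}
where $A_k=A+(1-2/\beta)(k-1)$, $p_0=n$ and $\cD_k=\sum_iy_i^{k+1}\partial/\partial y_i$, so that $\cD_kp_j=jp_{j+k}$. There are no boundary terms as long as the degree of $\Phi_kF$ in $y$ is at most $\beta A/2$. In particular $\av{p_1}_{\rm R}=A/4$.

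\noi
\emph{Moments.} Let $s_k=4^{-k}k^{-1}\binom{2k-2}{k-1}$. These numbers decrease and obey $s_k\le k^{-3/2}$. They also satisfy
\[
2\sum_{k\ge1}s_kz^k=1-\sqrt{1-z},\qquad \sum_{l=1}^{k-1}s_ls_{k-l}=s_k-\tfrac14\delta_{k1},\qquad 1-2\sum_{l<k}s_l=4ks_k .
\]
Put $\gamma=6+6/\beta$, take an integer $1\le D\le A/2\gamma$, and set
\[
R=(1-\gamma^2D^2/A^2)^{-1}\le e^{2\gamma^2D^2/A^2},\qquad w_k=As_k+R^k/\beta .
\]
We claim that
\begin{equation}\label{mom}
\av{p_{k_1}\cdots p_{k_r}}_{\rm R}\le w_{k_1}\cdots w_{k_r}\qquad\mbox{if }k_1+\cdots+k_r\le D.
\end{equation}
Let $\Theta$ be the largest ratio of the two sides over these finitely many monomials, including the empty one. Suppose $\Theta>1$, attained at $p_kF$. Insert this $F$ in (\ref{loop}), and bound each average other than $\av{p_kF}_{\rm R}$ by $\Theta$ times its claimed bound. Since $w_{j+k}\le R^kw_j$, we get
\begin{equation}\label{contra}
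A_kw_k-\sum_{l=1}^{k-1}w_lw_{k-l}-\frac{A^2}4\delta_{k1}\le\frac2\beta DR^k+O(1/n).
\end{equation}
On the other hand,
\[
Aw_k-\sum_{l=1}^{k-1}w_lw_{k-l}-\frac{A^2}4\delta_{k1}=\frac{R^k}\beta\Big[A\Big(1-2\sum_{l<k}s_lR^{-l}\Big)-\frac{k-1}\beta\Big].
\]
The round bracket is at least $4ks_k$, and also at least $\sqrt{1-1/R}=\gamma D/A$. It is therefore at least $2ks_k+\gamma D/2A$. Using $A_k\ge A-2k/\beta$, the left side of (\ref{contra}) is at least
\[
\frac{R^k}{\beta}\Big(\frac{\gamma D}2-\frac{3k}\beta\Big)\ge\frac3\beta DR^k .
\]
This contradicts (\ref{contra}) for large $n$, and proves (\ref{mom}).

\noi
\emph{The density.} Let $k\le A^{2/3}$ and $D=2k$. Then $w_j\le CAj^{-3/2}$ for $j\le2k$. Take $F=\Phi_k$ in (\ref{loop}), and subtract from the right side $(2k/\beta)\av{\Phi_{2k}}_{\rm R}$, which is zero. The result is
\begin{equation}\label{fisher}
\av{\Phi_k^2}_{\rm R}=\frac2\beta\Big\langle\Big(\frac2\beta-1\Big)k^2p_{2k}+\sum_{l=1}^{2k-1}\min(l,2k-l)\,p_lp_{2k-l}+\frac{A^2}{4n}p_{2k-1}\Big\rangle_{\rm R}\le\frac{CA^2}k .
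\end{equation}
Next let $F$ approximate the number of $y_i>y$, which is at most $p_k/y^k$. If $\rho(y)$ is the mean density of the $y_i$, eq.~(\ref{loop}) and the Cauchy--Schwarz inequality give
\[
\frac2\beta\,y^{k+1}\rho(y)\le y^{-k}\av{\Phi_k^2}_{\rm R}^{1/2}\av{p_k^2}_{\rm R}^{1/2}\le CA^2k^{-2}y^{-k}.
\]
For $y\ge\frac12$ choose $k=\lfloor A^{2/3}/(1+u_+)\rfloor$, where $u_+=\max(u,0)$. Then $y^{-2k-1}\le C$, and hence
\begin{equation}\label{dens}
\rho(y)\,|dy|\le C(1+u_+)^2\,|du|\qquad(y\ge\tfrac12).
\end{equation}

\noi
\emph{The region beyond the edge.} Set $B=250\gamma^2+5$ and $d=\lfloor\theta N_f\rfloor$, with $\theta=[8B(1+\beta/2)]^{-1}$. Then $2d\le N_f$. Define
\[
\delta=Bd/A\le\tfrac18,\qquad Y=1+\delta,\qquad S=d^{3/2}A^{-1/2}\asymp\eps^{-3}.
\]
Let $\Psi(y)=1$ on $[0,Y]$, and $\Psi(y)=e^{4d\xi}$ for $y=Y\cosh^2\xi$ with $\xi>0$. Bernstein's growth inequality says that a complex polynomial $q$ of degree at most $d$, with $|q|\le1$ on $[0,Y]$, obeys $|q|^2\le\Psi$ for all $y\ge0$.

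Take $\sigma=\sqrt{d/A}$ and $k=\lceil4\sqrt{dA}\,\rceil\le5\sqrt{dA}\le A/2\gamma$. Convexity gives $\ln\cosh\xi\ge(\xi-\sigma)\tanh\sigma$, and $\tanh\sigma\ge\sigma/2$. Hence $\Psi(y)\le e^{4S}(y/Y)^k$ for $y>Y$. By (\ref{mom}) with $D=k$ we have $\av{p_k}_{\rm R}\le Ce^{250\gamma^2S}$, while $(1+\delta/2)^k\ge e^{BS}$. It follows that
\begin{equation}\label{tail}
\eta\equiv\Big\langle\sum_{y_i>Y}\Psi(y_i)\Big\rangle_{\rm R}\le Ce^{-S},\qquad
\Prob^{\rm R}\{y_1\ge1+\delta/2\}\le Ce^{-S}.
\end{equation}

We also need the product of the $\Psi(y_i)$. Let $G_r$ be its average in a gas of $r$ ordered points $x_1<\cdots<x_r$ with the same one-body weight. It is finite, since $k\le\beta A/2$. The density of the gas is log-supermodular, because each factor $(x_j-x_i)_+^\beta$ is. So the FKG inequality holds: functions that increase in all the $x_i$ are positively correlated \cite{KR}. The product of the $\Psi$ decreases in the $x_i$.

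Conditioning on $x_1$ leaves the gas of $r-1$ points reweighted by the increasing function $\prod_j(x_j-x_1)_+^\beta$. The product over these points then has average at most $G_{r-1}$. Conditioning instead on $x_r$ gives a decreasing weight, so $G_r\ge G_{r-1}$. Together these give $G_n\le1+\eta G_{n-1}\le1+\eta G_n$, and thus
\begin{equation}\label{prod}
\Big\langle\prod_i\Psi(y_i)\Big\rangle_{\rm R}\le\frac1{1-\eta}\le2 .
\end{equation}

\head{From the sum rules to the spectrum:}

\noi
Now consider any ensemble obeying the sum rules. The Taylor coefficients of $\cZ_N$ in the $\mu_f^2$ are non-negative. By Vitali's theorem, $\cZ_N\to\cZ$ locally uniformly for complex masses as well. Every polynomial $q$ of degree at most $N_f$ with $q(0)=1$ has the form $\prod_f(1+\mu_f^2y/A^2)$. Therefore
\begin{equation}\label{same}
\Big\langle\prod_iq(y_i)\Big\rangle-\Big\langle\prod_iq(y_i)\Big\rangle_{\rm R}\to0,\qquad
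\Big\langle\sum_ih(y_i)\Big\rangle-\Big\langle\sum_ih(y_i)\Big\rangle_{\rm R}\to0 .
\end{equation}
The second relation holds for polynomials $h$ of degree at most $N_f$ with $h(0)=0$. It is the term linear in $z$ for $q=1+zh$.

\noi
To build suitable polynomials, write $y=Y\cos^2\phi$ with $0\le\phi\le\pi/2$, and use the Jackson kernel
\[
W(\phi)=\left(\frac{\sin K\phi}{K\sin\phi}\right)^{10},\qquad K=\lfloor d/10\ell\rfloor\asymp A^{1/3}\eps^{-2}.
\]
It is at most $C(1+K|\phi|)^{-10}$ for $|\phi|\le2\pi/3$, and at least $c$ for $|\phi|\le1/K$. For any $\phi_0$, the sum $W(\phi-\phi_0)+W(\phi+\phi_0)$ is a polynomial in $y$ of degree at most $5(K-1)$.

\noi
\emph{Confinement to $[0,Y]$.} Let $\cG$ be the event that all $y_i\le Y$. The polynomial $h_*(y)=(y/Y)W(\phi)$ lies between $0$ and $1$ on $[0,Y]$, and between $1$ and $\Psi$ beyond $Y$. We bound $\av{\sum h_*}_{\rm R}$ in three regions.
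\begin{itemize}
\item For $y>Y$, eq.~(\ref{tail}) gives $Ce^{-S}$.
\item For $y<\frac12$, we have $h_*\le CyK^{-10}$, which gives $CAK^{-10}\le C\eps^6$.
\item In between, let $u_Y<0$ be the value of $u$ at $Y$. Then $u-u_Y\le C\eps^4(K\phi)^2$, so $h_*\le C[1+(u-u_Y)/\eps^4]^{-5}$. Eq.~(\ref{dens}) gives $C\eps^4$.
\end{itemize}
By (\ref{same}), the complement of $\cG$ has probability at most $C\eps^4$ in both ensembles.

Suppose now that $q$ has degree at most $d$, with $q(0)=1$ and $|q|\le1$ on $[0,Y]$. Then $|q|^2$ is a polynomial of degree at most $N_f$. By (\ref{prod}) and (\ref{same}), $\av{\prod|q(y_i)|^2}\le3$ in both ensembles. The Cauchy--Schwarz inequality then bounds the contribution from outside $\cG$ by $C\eps^2$, so that
\begin{equation}\label{transfer}
\Big|\Big\langle1_\cG\prod_iq(y_i)\Big\rangle-\Big\langle1_\cG\prod_iq(y_i)\Big\rangle_{\rm R}\Big|\le C\eps^2 .
\end{equation}

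\noi
\emph{Polynomial steps.} Let $\tau=Y\cos^2\phi_0$ satisfy $1-2TA^{-2/3}\le\tau\le1+\delta/2$, and let $u_0\le2T$ be the corresponding value of $u$. Since $\delta\asymp A^{-2/3}\eps^{-2}$, we have
\[
\phi_0\asymp A^{-1/3}\eps^{-1},\qquad \phi_0\le\pi/6,\qquad K\phi_0\asymp\eps^{-3}.
\]
Let $\chi(y)$ be the integral of $W(\phi-\phi_0)+W(\phi+\phi_0)$ over $y$, starting from $0$ and normalized to $\chi(Y)=1$. It has degree at most $5K$, and increases from $0$ to $1$ on $[0,Y]$.

Put $v=K|\phi-\phi_0|$. The measure is $|dy|=Y\sin2\phi\,d\phi$, with $\sin2\phi\le2\phi_0(1+v)$ everywhere and $\sin2\phi\ge c\phi_0$ for $v\le1$. So each side of $\tau$ contributes an amount $\asymp\phi_0/K$ to the normalization. The region beyond a given $v$ contributes at most $C(\phi_0/K)(1+v)^{-8}$. In particular $c\le\chi(\tau)\le1-c$. With $h=\chi(1-\chi)$, we obtain on $[0,Y]$
\begin{equation}\label{step}
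h\le|\chi-1_{y\ge\tau}|\le Ch,\qquad h\le C(1+v)^{-8}\le C\big(1+|u-u_0|/\eps\big)^{-4}.
\end{equation}
The last inequality uses $|y-\tau|\le2|\phi-\phi_0|(2\phi_0+|\phi-\phi_0|)$, which gives $|u-u_0|\le C\eps(1+v)^2$. For $y<\frac12$ we also have $h\le\chi\le CyK^{-8}$. Hence, by (\ref{dens}),
\begin{equation}\label{herr}
\Big\langle\sum_{y_i\le Y}h(y_i)\Big\rangle_{\rm R}\le C\int\frac{(1+u_+)^2\,du}{(1+|u-u_0|/\eps)^4}+CAK^{-8}\le C\eps .
\end{equation}

\noi
\emph{Theorem 1 at zero mass.} The levels $\tau_j=A^2/t_j^2$ are at least $1-2TA^{-2/3}$. Assume first that they are at most $1+\delta/2$, and let $\chi_j,h_j$ be the corresponding polynomials. For real $\vartheta_j$, both
\[
q=\prod_{j=1}^\ell\big[1+(e^{i\vartheta_j}-1)\chi_j\big]\qquad\mbox{and}\qquad\tilde q=\prod_{j=1}^\ell(1-h_j)
\]
satisfy the conditions of (\ref{transfer}). On $\cG$ all their factors have modulus at most one. So (\ref{step}) gives
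\[
\Big|\prod_iq(y_i)-e^{i\sum_j\vartheta_j\cN(t_j)}\Big|\le C\min\Big(1,\sum_{i,j}h_j(y_i)\Big)\le C\Big(1-\prod_i\tilde q(y_i)\Big).
\]
In the matrix model, the right side has average at most $C\eps$ on $\cG$, by (\ref{herr}). The same holds in the given ensemble, by (\ref{transfer}) for $\tilde q$. Applying (\ref{transfer}) to $q$, we find that the two characteristic functions of $(\cN(t_1),\ldots,\cN(t_\ell))$ differ by at most $C\eps$. Fourier inversion gives (\ref{main}).

The case $\tau=1+\delta/2$, together with (\ref{tail}), shows that $y_1<1+\delta/2$ with probability at least $1-C\eps$ in both ensembles. Any higher level may therefore be replaced by $1+\delta/2$.

\noi
\emph{Non-zero masses.} Let $X=\sum_f\mu_f^2/4A\le C$, and consider the terms of (\ref{jack}) with $|\kappa|=k$. If $k\le\beta A/4$, then
\[
(A)_\kappa\ge(A-2k/\beta)^k\ge A^ke^{-4k^2/\beta A}.
\]
For any $k$, all factors of $(A)_\kappa$ are at least $1$. Those in the first $\lceil N_f/2\rceil$ rows, which are at least half of them, are at least $A/2$. Thus $(A)_\kappa\ge(A/2)^{k/2}$, and the terms with a given $k>\beta A/4$ add up to at most $(C/\sqrt A)^k$. Summing over $k$ gives $\ln\cZ\le X+C/A$.

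The logarithm of the reweighting factor is
\[
L=\sum_{f,i}\ln(1+\mu_f^2y_i/A^2)\ge4Xp_1/A-CA^{-3}p_2 .
\]
The averages of $p_1$, $p_2$ and $p_1^2$ have the same limits in both ensembles, the last being a coefficient of $\mu_1^2\mu_2^2$. By (\ref{mom}) and (\ref{fisher}), $\av{p_2}\le CA$ and $\av{(p_1-A/4)^2}\le C$. The total variation distance between the massive and massless distributions is therefore
\[
\av{(1-e^L/\cZ_N)_+}\le\av{(\ln\cZ_N-L)_+}\le C/A\le C\eps
\]
in both ensembles. This completes the proof of Theorem 1.

\head{Gauge group $SU(N_c)$, $N_c\ge3$, fundamental fermions:}

\noi
We now construct the ensembles of Theorem 2, starting with $\beta=2$. The $M$-point Gauss rule for the weight $x^\alpha e^{-sx}$ has the following properties \cite{Sz}.
\begin{itemize}
\item It is exact for polynomials of degree at most $2M-1$.
\item Its nodes $x_l$ are the zeros of $P(x)=L_M^{(\alpha)}(sx)$, and its weights are positive and proportional to $1/[x_lP'(x_l)^2]$.
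\item The nodes satisfy $4Msx_l\to j_{\alpha,l}^2$ as $M\to\infty$, and $(4M+2\alpha+2)sx_l>j_{\alpha,l}^2$.
\end{itemize}
The polynomial $\Delta(x)^2\prod_{i,f}(x_i+\mu_f^2)$ has degree $2n-2+N_f$ in each $x_i$. We may therefore replace the one-body weight in (\ref{rmt}) by its Gauss rule with $M=n+r$ nodes, where $r=\lfloor N_f/2\rfloor$, without changing the partition function at any masses. The new measure is positive, so it defines an ensemble that obeys the sum rules.

\noi
In this ensemble the $x_i$ occupy all nodes except a set $H$ of $r$ vacancies. We have
\[
\Delta(x)^2={\rm const}\cdot\Delta(H)^2\prod_{h\in H}P'(h)^{-2},
\]
and the factors $P'(h)^2$ cancel against the Gauss weights. Including the determinants, $H$ has the weight
\begin{equation}\label{vac}
\Omega_\mu(H)=\Delta(H)^2\prod_{h\in H}\frac{h}{\prod_f(h+\mu_f^2)} .
\end{equation}
The nodes tend to $j_{\nu,l}^2$. Since $\Omega_\mu(H)\le{\rm const}\cdot\prod_h h^{-1}$, the lower bound on the nodes allows us to take $n\to\infty$ by dominated convergence. The limiting spectrum is \emph{the set of zeros of $J_\nu$, with $\lfloor N_f/2\rfloor$ of them removed at random according to (\ref{vac})}.

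The partition function is $Z_\nu={\rm const}\cdot\prod_fI_\nu(\mu_f)\sum_H\Omega_\mu(H)$, which is another form of the determinant of ref.~\cite{JSV}. For any $N_f$ and any masses the sum rules become
\begin{equation}\label{newsr}
\Big\langle\sum_i\frac1{\zeta_i^2+\mu_f^2}\Big\rangle_\mu=\frac{I_{\nu+1}(\mu_f)}{2\mu_fI_\nu(\mu_f)}-\frac{\sum_H\Omega_\mu(H)\sum_{h\in H}(h+\mu_f^2)^{-1}}{\sum_H\Omega_\mu(H)},
\end{equation}
where $H$ runs over the $r$-element subsets of $\{j_{\nu,l}^2\}$.

For $N_f=1$ there is no vacancy, and (\ref{newsr}) is eq.~(2) of ref.~\cite{D}. As a check, take $N_f=2$ and $3$ at zero mass. The subtracted term is then a ratio of Rayleigh sums, equal to $1/[4(\nu+1)(\nu+2)]$ and $1/[2(\nu+1)(\nu+3)]$, respectively. In both cases we recover the value $1/[4(\nu+N_f)]$ of Leutwyler and Smilga.

\head{Gauge group $SU(N_c)$, $N_c\ge2$, adjoint fermions:}

\noi
Here $\beta=4$, and the one-body weight is $x^{2\nu+1}e^{-x/2n}$. The integrand is again a polynomial, now of degree $4n-4+N_f$ in each variable. The Gauss rule with $M=2n-1+\lfloor N_f/2\rfloor$ nodes is exact, and defines the required ensemble. As $n\to\infty$, the allowed values of $\zeta$ tend to $\frac12j_{2\nu+1,l}$.

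\head{Gauge group $SU(2)$, fundamental fermions:}

\noi
Here $\beta=1$, and $|\Delta|$ is not a polynomial. We first separate alternate eigenvalues by the Dixon--Anderson change of variables, in the form used in ref.~\cite{FR}. Let $n=2r+1$, and call the ordered $x_i$
\[
o_0<e_1<o_1<\cdots<e_r<o_r .
\]
Put $e_0=0$, and define $g_0,\ldots,g_r$ by
\begin{equation}\label{da}
\prod_{i=0}^r(x-o_i)=\prod_{j=0}^r(x-e_j)\Big[1-\sum_{j=0}^r\frac{g_j}{x-e_j}\Big].
\end{equation}
At fixed $e$ this maps the allowed $o$ one-to-one onto $(0,\infty)^{r+1}$. We have $g_j=\prod_i|o_i-e_j|/\prod_{l\ne j}|e_l-e_j|$ and $\sum o_i=\sum e_j+\sum g_j$. Cauchy's determinant gives $|\Delta(o)|\,do=|\Delta(e_0,\ldots,e_r)|\,dg$. The quenched measure (\ref{rmt}) therefore factorizes as
\[
\Delta(e_1,\ldots,e_r)^4\prod_{j=1}^re_j^{\nu+1}e^{-e_j/4n}\,de\ \times\ g_0^{(\nu-1)/2}g_1\cdots g_r\,e^{-\sum g_j/8n}\,dg .
\]
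The right side of (\ref{da}) is affine in each $e_j$. After the $g$ integration, $\prod_{i,f}(x_i+\mu_f^2)$ is thus a symmetric polynomial of degree at most $2N_f$ in each $e_j$. We replace the weight of the $e_j$ by its Gauss rule with $M=2r-1+N_f$ nodes, keep the distribution of the $g_j$, and define the $o_i$ by (\ref{da}). The partition function is unchanged. The allowed values of $\zeta_2=\sqrt{e_1}$ tend to $j_{\nu+1,l}$.

\head{The lower bound, in all three cases:}

\noi
By fact (ii), we can fix $T_0$ so that, for large $A$, the limiting matrix model puts $\zeta_2$ in the window $|\zeta-A|\le T_0A^{1/3}$ with probability at least $\frac12$. By (\ref{dens}), its distribution has no atoms there.

In each construction above, the limiting allowed values are $aj_{\alpha,l}$, with $a=1$ or $\frac12$ and $0\le A/a-\alpha\le2N_f$. The function $\sqrt x\,J_\alpha(x)$ solves $\psi''+V\psi=0$ with $V=1-(\alpha^2-\frac14)/x^2$. In the window, $V\le C(N_f+A^{1/3})/A$. By Sturm comparison, consecutive allowed values there are separated by at least
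\begin{equation}\label{gap}
c\sqrt{A/(N_f+A^{1/3})}\ge c'A^{1/3}\min(1,\eps).
\end{equation}
They cut the window into at most $C/\min(1,\eps)$ open intervals. One of these contains a closed interval to which the matrix model gives probability at least $c\min(1,\eps)$. Our ensemble gives it probability zero for large $n$. So (\ref{lower}) holds at one of its endpoints, and Theorem 2 is proved.

\noi
For the Corollary, note that $N_f^3/(\nu+1)\to\infty$ is equivalent to $\eps\to0$. In that case Theorem 1 and fact (ii) give Airy$_\beta$ statistics. Otherwise $\eps$ stays bounded below along a subsequence. Then (\ref{gap}), which holds in any fixed window, shows that every limit law of the rescaled $\zeta_2$ in our ensembles is discrete. The Airy$_\beta$ law has no atoms, by (\ref{dens}).

\vspace{10pt}
\noi
We close with the physical meaning of these results and their limits. The sum rules themselves are an input, taken from the effective Lagrangian, and we have not derived them from the gauge theory. Granted that input, agreement with random matrix theory is more than a consistency check. At fixed $\nu$, every theory with these sum rules reproduces the random matrix distribution of its lowest eigenvalues to order $N_f^{-1/3}$, and the sum rules alone can guarantee no better order.

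Many flavors require many colors if chiral symmetry is to remain broken. The large-$N_f$ regime is therefore that of $SU(N_c)$ at large $N_c$, with symplectic and orthogonal gauge groups supplying $\beta=1$ and $\beta=4$. We have not evaluated $C$, so Theorem 1 gives no numerical bound for two or three flavors. For those cases the lesson is in eq.~(\ref{vac}): the zeros of one Bessel function, with a single vacancy, satisfy every massive sum rule. A lattice test of the sum rules there checks the effective Lagrangian, while a test of the eigenvalue distributions checks strictly more.

\end{document}
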